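\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}

\title[Correlation decay for hard spheres via conditioning]
{Correlation decay for hard spheres via conditioning on one center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Helmuth, Perkins and
Petti that the critical fugacity of the hard sphere model in $\R^d$ is at
least $2^{1-d}$, with strong spatial mixing below this value. The proof
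conditions on the leftmost center in a set, once for a small set and once for
a ball, and ends with the inequality $p(1-p)\le 1/4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $r=r_d$ be the radius of a ball of unit volume in $\R^d$. To obtain the
\emph{hard sphere model} at fugacity $\lam>0$ in a bounded region $\Lam$,
place balls of radius $r$ inside $\Lam$ with centers given by a Poisson
process of intensity $\lam$, and condition on no two balls overlapping. We
write $\X$ for the resulting set of centers and $\mu_\Lam$ for its law.

The model is expected to be a gas when $\lam$ is small and, at least in
dimension three, a crystal when $\lam$ is large. The \emph{critical fugacity}
$\lam_c(d)$ measures the extent of the first regime: it is the supremum of the
fugacities at which $\mu_\Lam$ has exactly one weak limit point as
$\Lam\to\R^d$ in the sense of van Hove. Our purpose is to give a simple proof
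of the main theorem of Helmuth, Perkins and Petti~\cite{HPP}.

\begin{theorem}\label{thmMain}
In every dimension $d\ge2$, the infinite volume limit exists and is unique
whenever $\lam<2^{1-d}$. In particular, $\lam_c(d)\ge 2^{1-d}$.
\end{theorem}

We also obtain strong spatial mixing in the same range, as in~\cite{HPP}, and
the same consequence for the \emph{density}
\[
  \rho(\lam)=\liminf_{n\to\infty}\frac1n\,\E_{\mu_{Q_n}}|\X|,
\]
where $Q_n$ is a cube of volume $n$. Define the \emph{critical density} by
$\rho_c(d)=\rho(\lam_c(d))$, read as a limit if $\lam_c(d)=\infty$.

\begin{theorem}\label{thmDensity}
We have $\rho_c(d)\ge\frac23\,2^{-d}$ for every $d\ge2$, and
$\rho_c(d)\ge(.8526+o(1))2^{-d}$ as $d\to\infty$.
\end{theorem}

To prove Theorem~\ref{thmMain}, we fix a local event and regard its
probability as a function of the set of locations at which centers are
allowed. The \emph{influence} of a location $x$ is the absolute covariance of
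the event with the event that there is room for a new sphere at $x$. There are
three steps.
\begin{enumerate}
\item Changing the allowed set on a set of volume $v$ changes the probability
  by at most $\lam v$ times the largest influence of a location in that set.
\item If there is no room at $x$, then some center $y$ is in the way. The two
  conditions `there is room at $x$' and `$y$ is the leftmost center in the
  way' leave allowed sets that differ in volume at most $2\cdot2^d$.
\item A covariance with an event of probability $p$ carries a factor
  $p(1-p)\le\frac14$. So the influence of $x$ is at most
  $\frac14\cdot\lam\cdot2\cdot2^d=\lam2^{d-1}$ times the largest influence
  nearby. For $\lam<2^{1-d}$ this forces exponential decay.
\end{enumerate}
These steps occupy Sections~\ref{secLeft} and~\ref{secProof}, and use nothing
beyond the definition of the model.

\subsection{Previous results}

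The cluster expansion gives uniqueness for $\lam<e^{-1}2^{-d}$~\cite{Gro}, and
an interpolation of Meeron~\cite{Mee} gives it for $\lam<2^{-d}$. Disagreement
percolation~\cite{HT,BL} does well in low dimensions, but gives only
$(1+o(1))2^{-d}$ as $d\to\infty$.

We know of three earlier routes to Theorem~\ref{thmMain} in all dimensions.
The original proof~\cite{HPP} shows that a Markov chain mixes rapidly, by path
coupling with a weighted metric on an enlarged state space. It then converts
temporal mixing into spatial mixing by bounding the speed at which
disagreements spread. The mixing time results of~\cite{HPP} are of independent
interest, and we neither use nor reprove them.

The closest work to ours is that of Michelen and Perkins~\cite{MP1,MP2,MP3},
who adapted Weitz's method~\cite{Wei} to reach $e2^{-d}$ and somewhat beyond.
They derive a nonlinear integral recursion for one-point densities, iterate it
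along a tree, and show that it contracts after a change of coordinates. They
then pass from one-point densities to $k$-point densities, and from these to
the measures. Our inequalities are linear and concern probabilities of events
from the outset. Thus there is no nonlinear recursion to analyze, no change of
coordinates to find, and no passage from densities to measures.

Finally, G\"obel, Jenssen, Michelen, Pappik, Perkins and
Schiller~\cite{GJMPPS} deduced uniqueness and strong spatial mixing from the
spectral gap that Kondratiev, Kuna and Ohlerich~\cite{KKO} proved for
birth--death dynamics. Their bound, $(e/2+o(1))^{d/2}2^{-d}$, is much stronger
than Theorem~\ref{thmMain}. Chan~\cite{Chan} proves decay of correlations in
the same range by operator methods. Our contribution is therefore the proof
and not the bound.

Several of our ingredients have precedents. Ordering the locations that can
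block a given location is the device behind the recursions of~\cite{Wei,MP1},
and an ordering of space is also used in~\cite{HT}. In particular, a
differential form of~\eqref{eqSplit} for the partition function appears
in~\cite{MP1}. Recursing on a worst case over all regions is familiar from
lattice systems, e.g.,~\cite{GMP}. Our second step is reminiscent of the swap
move in Huber's sampling algorithm~\cite{Hub}, which also leads to a constant
$2$. We have not seen the combination of Lemmas~\ref{lemLip}
and~\ref{lemContract} elsewhere.

\subsection{Future directions}

Section~\ref{secE} shows that a small change to our argument recovers the
constant $e$ of Michelen and Perkins. Both versions use little about the
excluded ball except its volume, whereas the threshold of~\cite{GJMPPS}
depends on its Fourier transform. It would be interesting to reach that
threshold by equally elementary means.

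\section{Spatial mixing}

Here we set up the model, state a comparison between the measures on two
domains, and deduce Theorem~\ref{thmMain} from it.

\subsection{Domains and boundary conditions}

A \emph{domain} is a bounded Borel set $A\subset\R^d$, thought of as the set
of allowed centers. For an event $E$, put
\begin{equation}\label{eqZ}
  Z_A(E)=\sum_{k\ge0}\frac{\lam^k}{k!}\int_{A^k}
  1_{\{x_1,\dots,x_k\}\in E}\prod_{i<j}1_{\|x_i-x_j\|\ge2r}
  \,dx_1\cdots dx_k .
\end{equation}
We write $Z_A$ when $E$ is the sure event. Note that $1\le Z_A<\infty$ and
that $Z_A$ is increasing in $A$. The hard sphere model with centers in $A$ is
the probability measure $\nu_A(E)=Z_A(E)/Z_A$.

A sphere lies inside $\Lam$ when its center belongs to
$\Lam_\Int=\{x:\dist(x,\Lam^c)\ge r\}$. Following~\cite{HPP}, a \emph{boundary
condition} is an arbitrary Borel set $\tau\subseteq\Lam_\Int$ from which
centers are excluded. Thus
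\[
  \mu_\Lam=\nu_{\Lam_\Int},\qquad \mu_\Lam^\tau=\nu_{\Lam_\Int\setminus\tau}.
\]

\subsection{Strong spatial mixing}

For a domain $W$, let $\|\nu-\nu'\|_W$ be the supremum of $|\nu(E)-\nu'(E)|$
over the events $E$ determined by $\X\cap W$. We use the definition
of~\cite{HPP}, in which one observes the spheres contained in a region
$\Lam'$.

\begin{defn}
\emph{Strong spatial mixing} holds at fugacity $\lam$ if, for some constants
$\alpha,\beta>0$, the bound
\begin{equation}\label{eqSSM}
  \|\mu_\Lam^\tau-\mu_\Lam^{\tau'}\|_{\Lam'_\Int}
  \le\beta|\Lam'|\,e^{-\alpha\dist(\tau\triangle\tau',\Lam')}
\end{equation}
is valid for all compact $\Lam'\subseteq\Lam$ and all boundary conditions
$\tau,\tau'$.
\end{defn}

\subsection{Comparison of domains}

Everything follows from one estimate, which is proved in
Section~\ref{secCore}.

\begin{theorem}\label{thmCompare}
Suppose $\theta=\lam2^{d-1}<1$. If $A,A',W$ are domains, with $W$ nonempty and
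disjoint from $A\triangle A'$, then
\begin{equation}\label{eqCompare}
  \|\nu_A-\nu_{A'}\|_W\le
  \lam\int_{A\triangle A'}\theta^{\lfloor\dist(y,W)/(4r)\rfloor}\,dy .
\end{equation}
\end{theorem}

Estimating the integral, as we do in Section~\ref{secSSM}, gives the
following.

\begin{theorem}\label{thmSSM}
Strong spatial mixing holds at every fugacity $\lam<2^{1-d}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Fix a nonempty domain $W$. The integrand in~\eqref{eqCompare} decays
exponentially in $\|y\|$, so it is integrable over $\R^d$. If $A$ and $A'$
both contain a ball $B_R(0)\supseteq W$, then
\[
  \|\nu_A-\nu_{A'}\|_W\le\varepsilon_W(R):=
  \lam\int_{\|y\|\ge R}\theta^{\lfloor\dist(y,W)/(4r)\rfloor}\,dy,
\]
and $\varepsilon_W(R)\to0$ as $R\to\infty$. When $\Lam_n\to\R^d$, every ball
is eventually contained in $(\Lam_n)_\Int$. Hence the laws of $\X\cap W$ under
$\mu_{\Lam_n}$ are Cauchy in total variation, and their limit does not depend
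on the sequence $(\Lam_n)$. These limits are consistent as $W$ varies, so by
Kolmogorov's extension theorem they define a point process $\mu$ on $\R^d$.
Convergence in total variation on every bounded set implies weak convergence,
so $\mu$ is the one and only limit point.
\end{proof}

The same bound gives uniqueness in the sense of Dobrushin, Lanford and Ruelle.
Under any infinite volume Gibbs measure $\mu'$, given the centers outside
$B_{R+2r}(0)$, the centers inside have law $\nu_A$ for some
$A\supseteq B_R(0)$. Thus $\|\mu'-\mu\|_W\le\varepsilon_W(R)$ for all large
$R$, and $\mu'=\mu$.

\subsection{Notation and conventions}

We use $|\cdot|$ for the volume of a domain and for the cardinality of a
configuration. Balls $B_\ell(x)$ are open. The ball excluded by a center at
$x$ is $N(x)=B_{2r}(x)$, and its volume is $2^d$. A point $z$ is \emph{left
of} $y$ if its first coordinate is smaller than that of $y$.

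\section{A contraction for influences}\label{secCore}

Throughout this section we fix a nonempty domain $W$ and an event $E$
determined by $\X\cap W$, and we write
\[
  f(A)=\nu_A(E).
\]

\subsection{Conditioning on the leftmost center}\label{secLeft}

Either a set $S$ contains no center, or it contains a leftmost one. The next
lemma is the law of total probability for this alternative.

\begin{lemma}\label{lemLeft}
Let $S\subseteq A$ be domains with $S\cap W=\emptyset$. For $y\in S$ put
\[
  A_y=A\setminus\bigl(N(y)\cup\{z\in S: z\text{ is left of }y\}\bigr),
  \qquad w(y)=\lam\,\frac{Z_{A_y}}{Z_A}.
\]
Then
\begin{equation}\label{eqLeft}
  f(A)-f(A\setminus S)=\int_S w(y)\bigl(f(A_y)-f(A\setminus S)\bigr)\,dy,
  \qquad
  \int_S w(y)\,dy=1-\frac{Z_{A\setminus S}}{Z_A}.
\end{equation}
\end{lemma}

\begin{proof}
The tuples in~\eqref{eqZ} that avoid $S$ contribute $Z_{A\setminus S}(E)$.
Almost every other $k$-tuple has a unique leftmost point $y$ in $S$. The $k$
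choices for its index turn $\lam^k/k!$ into $\lam\cdot\lam^{k-1}/(k-1)!$.
Given $y$, the constraint on the other $k-1$ points is that they lie in $A_y$
at mutual distances at least $2r$. Deleting $y$ does not affect $E$, since
$y\notin W$. By Fubini's theorem,
\begin{equation}\label{eqSplit}
  Z_A(E)=Z_{A\setminus S}(E)+\lam\int_S Z_{A_y}(E)\,dy,
\end{equation}
and the same holds for the sure event. Dividing these two identities by $Z_A$
gives
\[
  f(A)=\frac{Z_{A\setminus S}}{Z_A}\,f(A\setminus S)+\int_S w(y)f(A_y)\,dy,
  \qquad
  1=\frac{Z_{A\setminus S}}{Z_A}+\int_S w(y)\,dy .
\]
Now subtract $f(A\setminus S)$ times the second from the first.
\end{proof}

\subsection{Proof of Theorem~\ref{thmCompare}}\label{secProof}

For a domain $A$, a point $x\in\R^d$ and $s\ge0$, define the \emph{influences}
\[
  I_A(x)=\frac{Z_{A\setminus N(x)}}{Z_A}\,
  \bigl|f(A)-f(A\setminus N(x))\bigr|,
  \qquad
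  I(s)=\sup_{A}\ \sup_{x:\,\dist(x,W)\ge s}I_A(x).
\]
The function $I$ is nonincreasing and takes values in $[0,1]$. We first apply
Lemma~\ref{lemLeft} to a set too small to hold two centers.

\begin{lemma}\label{lemLip}
If $A,A'$ are domains and $A\triangle A'$ is disjoint from $W$, then
\[
  |f(A)-f(A')|\le\lam\int_{A\triangle A'}I(\dist(y,W))\,dy .
\]
\end{lemma}

\begin{proof}
Cut $A\setminus A'$ and $A'\setminus A$ into finitely many Borel pieces of
diameter less than $2r$, and pass from $A$ to $A'$ by deleting or adding one
piece at a time. By the triangle inequality and symmetry, we may assume that
$A'=A\setminus S$, where $S\subseteq A$ has diameter less than $2r$. For
$y\in S$ we then have $S\subseteq N(y)$, so $A_y=A'\setminus N(y)$. Since
$Z_A\ge Z_{A'}$, \eqref{eqLeft} gives
\[
  |f(A)-f(A')|\le\lam\int_S\frac{Z_{A'\setminus N(y)}}{Z_{A'}}\,
  \bigl|f(A'\setminus N(y))-f(A')\bigr|\,dy
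  =\lam\int_S I_{A'}(y)\,dy.\qedhere
\]
\end{proof}

Next we apply Lemma~\ref{lemLeft} to a whole excluded ball.

\begin{lemma}\label{lemContract}
For every $s\ge0$ we have $I(s+4r)\le\lam2^{d-1}I(s)$.
\end{lemma}

\begin{proof}
Let $A$ be a domain and let $\dist(x,W)\ge s+4r$. Put $S=A\cap N(x)$, which is
disjoint from $W$, and $p=Z_{A\setminus S}/Z_A$. For $y\in S$, both $A_y$ and
$A\setminus S$ agree with $A$ outside $N(x)\cup N(y)$. This union has volume
at most $2^{d+1}$. It lies in $B_{4r}(x)$, so each of its points is at
distance greater than $s$ from $W$. By Lemma~\ref{lemLip},
\[
  |f(A_y)-f(A\setminus S)|\le\lam2^{d+1}I(s).
\]
The weights in~\eqref{eqLeft} have total mass $1-p$, and therefore
\[
  I_A(x)=p\,|f(A)-f(A\setminus S)|
  \le p(1-p)\,\lam2^{d+1}I(s)\le\lam2^{d-1}I(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCompare}]
Since $I$ is nonincreasing and $I(0)\le1$, Lemma~\ref{lemContract} gives
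$I(s)\le\theta^{\lfloor s/(4r)\rfloor}$. Insert this in Lemma~\ref{lemLip} and
take the supremum over $E$.
\end{proof}

This completes the proof of Theorem~\ref{thmMain}.

\subsection{Replacing $2$ by $e$}\label{secE}

The following variant is not needed for any of the theorems above. It shows
that the same two tools reach the bound of~\cite{MP1}.

\begin{lemma}\label{lemE}
For every $s\ge0$ we have $I(s+4r)\le e^{-1}\lam2^dI(s)$.
\end{lemma}

\begin{proof}
Take $A$, $x$ and $p$ as in the proof of Lemma~\ref{lemContract}, and put
$M=\lam2^dI(s)$. For $y\in N(x)$, Lemma~\ref{lemLip} shows that deleting
$N(y)$ from any domain changes $f$ by at most $M$. Let $D$ be a domain and let
$S\subseteq D\cap N(x)$ be a Borel set of diameter less than $2r$. Then
$D_y=(D\setminus S)\setminus N(y)$ for $y\in S$, so~\eqref{eqLeft} gives
\[
  |f(D)-f(D\setminus S)|\le M\Bigl(1-\frac{Z_{D\setminus S}}{Z_D}\Bigr)
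  \le M\log\frac{Z_D}{Z_{D\setminus S}} .
\]
Delete $A\cap N(x)$ from $A$ in finitely many such pieces. The logarithms
telescope to $\log(1/p)$, and hence $I_A(x)\le Mp\log(1/p)\le M/e$.
\end{proof}

Thus Theorem~\ref{thmCompare} also holds with $\theta=e^{-1}\lam2^d$. Our
deductions of uniqueness and strong spatial mixing use only that $\theta<1$,
so both extend to all $\lam<e2^{-d}$.

\section{From comparison to strong spatial mixing}\label{secSSM}

\begin{proof}[Proof of Theorem~\ref{thmSSM}]
Put $W=\Lam'_\Int$ and $s=\dist(\tau\triangle\tau',\Lam')$. If $W$ is empty,
the left side of~\eqref{eqSSM} vanishes. Otherwise $|\Lam'|\ge1$, and as we
will take $\beta\ge1$, we may assume $s>0$. Then $\tau\triangle\tau'$ is
disjoint from $W$. Define $\alpha>0$ by $\theta=e^{-8r\alpha}$, so that
$\theta^{\lfloor t/(4r)\rfloor}\le\theta^{-1}e^{-2\alpha t}$ for $t\ge0$.
Since $\dist(y,W)\ge s$ on $\tau\triangle\tau'$, Theorem~\ref{thmCompare}
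gives
\[
  \|\mu_\Lam^\tau-\mu_\Lam^{\tau'}\|_W
  \le\lam\theta^{-1}e^{-\alpha s}\int_{\R^d}e^{-\alpha\dist(y,W)}\,dy .
\]
For each $u\in W$, the ball $B_r(u)$ has volume one and lies in $\Lam'$. Hence
\[
  e^{-\alpha\dist(y,W)}=\sup_{u\in W}e^{-\alpha\|y-u\|}
  \le e^{\alpha r}\int_{\Lam'}e^{-\alpha\|y-z\|}\,dz .
\]
Integrating over $y$ proves~\eqref{eqSSM} with
$\beta=1+\lam\theta^{-1}e^{\alpha r}\int_{\R^d}e^{-\alpha\|z\|}\,dz$.
\end{proof}

\section{Bounds on the critical density}

The passage from fugacity to density is that of~\cite[Section~5]{HPP}, and we
include it for completeness. The asymptotic statement uses, as it does there,
the following estimate of Jenssen, Joos and Perkins. This estimate plays no
part in the preceding sections.

\begin{theorem}[{\cite[proof of Theorem~2]{JJP}}]\label{thmJJP}
Fix $c>0$ and let $t>0$ solve $te^t=c$. Then
$\rho(c2^{-d})\ge(t+o(1))2^{-d}$ as $d\to\infty$.
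\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmDensity}]
By~\eqref{eqZ}, $\lam\frac{d}{d\lam}\E_{\nu_A}|\X|$ is the variance of $|\X|$.
So $\rho$ is nondecreasing, and Theorem~\ref{thmMain} gives
$\rho_c(d)\ge\rho(2^{1-d})$. Marking one center in~\eqref{eqZ} gives
\[
  \E_{\nu_A}|\X|=\lam\int_A\frac{Z_{A\setminus N(y)}}{Z_A}\,dy
  =\lam\,\E_{\nu_A}\Bigl|A\setminus\bigcup_{x\in\X}N(x)\Bigr|
  \ge\lam\bigl(|A|-2^d\,\E_{\nu_A}|\X|\bigr).
\]
Taking $A=(Q_n)_\Int$ and $n\to\infty$, we find
$\rho(\lam)\ge\lam/(1+2^d\lam)$, which equals $\frac23\,2^{-d}$ at
$\lam=2^{1-d}$. The second claim follows from Theorem~\ref{thmJJP} with $c=2$,
for which $t>.8526$.
\end{proof}

\end{document}
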